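\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\title[A direct proof of the endpoint asymptotics]{A Direct Proof of the
Endpoint Asymptotics and the Almost-Sure Limit for Uniform Empirical
Measures in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\mu_n$ be the empirical measure of $n$ independent uniform points in
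the unit square. Huang, Wang, Wu and Meng proved that its bounded-Lipschitz
distance to area measure, multiplied by $\sqrt{n/\log n}$, converges in
expectation and almost surely to $\kappa_1/(2\sqrt\pi)$, where $\kappa_1$
is the variational constant of Armegioiu--Goldman--Grotto--Trevisan. We give
a short proof from textbook results, assuming no matching theorem and no
limit theorem for Gaussian energies. One explicit family of potentials,
built from the sample in the whole plane, gives both bounds. Their gradients
give the lower bound, and their gradients rotated by a right angle give the
upper bound.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and its source}
What does it cost to spread $n$ random points evenly over a square? Ajtai,
Koml\'os and Tusn\'ady~\cite{AKT} found the order $\sqrt{\log n/n}$.
Yukich~\cite[p.~1053]{Yukich} asked whether the normalized distance has an
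almost-sure limit. For the corresponding question about the mean, see
Talagrand~\cite[Research Problem~4.5.4]{Talagrand}. Huang, Wang, Wu and
Meng~\cite{HWWM} answered Yukich's question, building on work of Armegioiu,
Goldman, Grotto and Trevisan~\cite{AGGT} on the torus. This note gives a
simpler proof of their theorem.

Write $\mu$ for area measure on $Q=[0,1]^2$. Take one sequence
$X_1,X_2,\ldots$ of independent points with law $\mu$, and set
$\mu_n=n^{-1}\sum_{m\le n}\delta_{X_m}$. The distance in question is
\[
d_{BL}(\nu,\eta)=\sup\Bigl\{\Bigl|\int_Q u\,d(\nu-\eta)\Bigr|:
\ \|u\|_\infty\le1,\ \Lip u\le1\Bigr\}.
\]
We denote by $W_1^Q$ the transport distance for the Euclidean cost on $Q$.

\subsection{Main result}
\begin{theorem}[{\cite[Theorem~1.1]{HWWM}}]\label{thm:main}
The constant $c_*=\kappa_1/(2\sqrt\pi)$ satisfies $0<c_*\le1/4$. As
$n\to\infty$ through all integers,
\[
\sqrt{\frac n{\log n}}\,\E\,d_{BL}(\mu_n,\mu)\longrightarrow c_*,
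\qquad
\sqrt{\frac n{\log n}}\,d_{BL}(\mu_n,\mu)\longrightarrow c_*
\quad\text{almost surely}.
\]
The same limits hold with $W_1^Q$ in place of $d_{BL}$.
\end{theorem}

We use the same definition of the constant as~\cite{HWWM}:
\begin{equation}\label{eq:kappa}
\kappa_1=\inf_{V\in\mathcal P_1}\E|G+V|,\qquad
\mathcal P_1=\overline{\bigcup_{1<r<\infty}\Ran_{L_1^r}\mathsf P}^{\,L_1^1}.
\end{equation}
The Gaussian vector $G$ and the projection $\mathsf P$ belong to the scale
space of~\cite{AGGT}. They are defined in Section~\ref{sec:scale}.

\subsection{Main contributions}
The proof in~\cite{HWWM} starts from the Gaussian limit theorem
of~\cite{AGGT} for exponents $q>1$, which rests on a Wiener chaos analysis
of the Leray projection. It lets $q$ decrease to $1$, using M\"uller's
truncation theorem~\cite{Muller} and measurable selection. It then compares
the torus with the square through entropy and heat-kernel estimates.
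Finally it replaces the smoothed sample by white noise, using Zhai's
high-dimensional central limit theorem~\cite{Zhai}. Three observations
replace this chain, including its starting theorem.

First, Lipschitz functions on $Q$ extend to the plane, so a flux may leave
the square. No boundary condition, spectral expansion or heat flow is
needed.

Second, the sample seen from a fixed point in log-polar coordinates
converges to the white noise that defines $\kappa_1$. After an explicit
change of signs in the angular Fourier series, a dense family of the
relevant stochastic integrals corresponds to approximate gradients. This is
checked by the product rule. The costs of these fields involve only their
laws at single points, so the classical Lindeberg theorem suffices.

Third, the truncation needed for scalar potentials is a deterministic $L^2$
inequality with a one-paragraph proof. It lets us work at $q=1$ throughout.

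\subsection{Relation to prior results}
The theorem is due to~\cite{HWWM}, and only the proof is new. The closest
method is that of~\cite{AGGT}. From that paper we take the scale space and
its dual variational problem, the idea of lifting its random variables to
spatial fields, the principle that the finest scale in a product decides
whether the product is a gradient, and the use of sharp truncation at
$q=1$. Their lift uses Gaussian Fourier modes on the torus. Ours uses
compactly supported kernels and the sample itself.

The Poisson flux goes back to~\cite{CLPS,AST}. Lemma~\ref{lem:trunc} is the
maximal-function truncation of Acerbi and Fusco~\cite{AF}, averaged over a
thin cone so as to retain the sharp constant of~\cite{Muller}. The stopping
argument for $\kappa_1>0$ is the one in~\cite{HWWM}. That paper also uses
the submartingale property and geometric subsequences for the almost-sure
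limit. We replace its compensator argument by the triangle inequality. No
result from these papers is assumed below.

\subsection{Proof strategy and organization}
Section~\ref{sec:setup} fixes notation. Section~\ref{sec:flux} defines an
empirical vector field $G_n$ and a seminorm $\cN$ such that
\[
\sqrt n\,\E W_1^Q(\mu_n,\mu)=\sqrt{\frac{\log n}{4\pi}}\;\E\cN(G_n)+O(1).
\]
Section~\ref{sec:scale} describes $\kappa_1$ in two ways using a single
space of random vectors $F$. It is the infimum of $\E|G+iF|$, where $i$ is
rotation by a right angle. It also equals $\E[G\cdot F]$ for some $F$ with
$|F|\le1$. Section~\ref{sec:comparison} constructs potentials $u_n$ for
which $(G_n,\nabla u_n)$ imitates $(G,F)$. Section~\ref{sec:limits} deduces
that $\E\cN(G_n)\to\kappa_1$ and passes from the mean to the almost-sure
limit. Section~\ref{sec:final} combines these statements.

\subsection{AI use statement}
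This note was written by an AI system. The proof has not been formally
verified.

\section{Problem setting and conventions}\label{sec:setup}

We identify $\R^2$ with $\C$ and write $e_\theta=e^{i\theta}$ and
$z\cdot z'=\operatorname{Re}(z\overline{z'})$. Spans and orthogonal
complements are over $\R$. Spatial integrals and norms are over the whole
plane unless a domain is shown. Constants $C$ may depend on fixed auxiliary
functions, but never on $n$ or on the point $x$. For $n\ge2$ put
\[
W_n=W_1^Q(\mu_n,\mu),\qquad Z_n=\sqrt n\,(\mu_n-\mu),\qquad
L=\tfrac12\log n,\qquad D=[-1,2]^2.
\]

Let $h:\R^2\to\C$ be bounded, measurable and zero outside the closed unit
disc. The field
\[
h*Z_n(x)=\frac1{\sqrt n}\sum_{m=1}^n\bigl(h(x-X_m)-\E h(x-X_m)\bigr)
\]
vanishes outside $D$. Its variance is at most $\int_Q|h(x-z)|^2dz$.
Expanding the fourth power shows that its fourth moment is at most
$C(\|h\|_2^4+n^{-1}\|h\|_4^4)$. Hence
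\begin{gather}
\E|h*Z_n(x)|^2\le\|h\|_2^2,\qquad \E\|h*Z_n\|_2^2\le\|h\|_2^2,
\label{eq:second}\\
\bigl(\E|h*Z_n(x)|^4\bigr)^{1/4}\le
C\bigl(\|h\|_2+n^{-1/2}\|h\|_\infty\bigr).\label{eq:fourth}
\end{gather}

We use the following facts about Lipschitz functions
\cite[Chapter~3]{EG}. A real Lipschitz function on a subset of the plane
extends to the plane with the same constant. A Lipschitz function on the
plane is differentiable almost everywhere, and its gradient vanishes almost
everywhere on its zero set.

\section{Metric duality and the planar flux}\label{sec:flux}

A $1$-Lipschitz function on $Q$ that vanishes at the center is bounded by
$1/\sqrt2$. Constants integrate to zero against $Z_n$, so the amplitude
constraint in $d_{BL}$ can be dropped. Kantorovich--Rubinstein duality says
that $W_1^Q$ is the supremum of the pairings with $1$-Lipschitz functions.
Extending these functions to the plane, we obtain
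\begin{equation}\label{eq:KR}
\sqrt n\,d_{BL}(\mu_n,\mu)=\sqrt n\,W_n=\sup_{u\in\mathcal K}\int u\,dZ_n,
\qquad \mathcal K=\{u:\R^2\to\R:\ \Lip u\le1,\ u(0)=0\}.
\end{equation}
For a vector field $J\in L^1(\R^2)$ define the seminorm
\[
\cN(J)=\sup_{u\in\mathcal K}\int J\cdot\nabla u\ \le\ \|J\|_1.
\]
The normalized empirical flux is
\[
G_n=K_n*Z_n,\qquad
K_n(y)=\frac1{\sqrt{2\pi L}}\,\frac y{|y|^2}\,\one_{\{n^{-1/2}\le|y|\le1\}}.
\]
Since $\|K_n\|_2=1$, we have $\E\|G_n\|_2^2\le1$. As an element of $L^1$,
the field $G_n$ depends continuously on the sample, so $\cN(G_n)$ is
measurable.

\begin{proposition}[Reduction to the flux]\label{prop:flux}
For all $n\ge2$,
$\ \E\bigl|\sqrt n\,W_n-\sqrt{L/(2\pi)}\;\cN(G_n)\bigr|\le C$.
\end{proposition}

\begin{proof}
Let $u\in\mathcal K$ and $r=n^{-1/2}$. Write $\bar u_\rho(z)$ for the mean
of $u$ on the circle of radius $\rho$ about $z$. Integration along rays
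gives
\[
\sqrt{L/(2\pi)}\int K_n(y)\cdot\nabla u(z+y)\,dy=\bar u_1(z)-\bar u_r(z).
\]
Integrating in $z$ against $Z_n$ yields
\begin{equation}\label{eq:parts}
\int u\,dZ_n+\sqrt{L/(2\pi)}\int G_n\cdot\nabla u
=\int(u-\bar u_r)\,dZ_n+\int\bar u_1\,dZ_n.
\end{equation}
We have $|u-\bar u_r|\le r$, and $Z_n$ has total variation $2\sqrt n$. So
the first term on the right has absolute value at most $2$. For the second,
the divergence theorem on the unit disc $B$ gives
\[
2\pi\bar u_1(z)=\int_B\bigl(2u(z+y)+y\cdot\nabla u(z+y)\bigr)\,dy.
\]
Since $|u|\le3$ on $D$, it follows that
\[
2\pi\Bigl|\int\bar u_1\,dZ_n\Bigr|
\le6\,\|\one_B*Z_n\|_1+\|(y\one_B)*Z_n\|_1.
\]
This bound does not involve $u$, and its mean is at most $C$
by~\eqref{eq:second}. Take suprema in~\eqref{eq:parts}, using
$\mathcal K=-\mathcal K$.
\end{proof}

\section{The Gaussian scale space and the endpoint constant}\label{sec:scale}

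This section does not involve the sample. We recall the objects
in~\eqref{eq:kappa} and reduce both the variational problem and its dual to
stochastic integrals of one elementary form.

\subsection{The scale projection}
Give $\Sigma=[0,1]\times[0,\pi]$ the probability measure $ds\,d\theta/\pi$.
Let $w_1,w_2$ be independent real white noises on $\Sigma$. We write
$w_a(f)=\int_\Sigma f\,dw_a$, also for complex $f$. Let $\mathcal F_t$ be
the completed $\sigma$-field generated by both noises on $\{s\le t\}$, and
put $L_1^r=L^r(\mathcal F_1;\R^2)$. The vector in~\eqref{eq:kappa} is
\[
G=w_1(e_\theta).
\]
It is centered Gaussian with covariance $\frac12I_2$.

By the martingale representation theorem, each $U\in L_1^2$ can be written
uniquely as $U=\E U+\sum_a\int_\Sigma\Phi^a\,dw_a$, with square-integrable
predictable vector integrands. Set
\[
\mathsf PU=\E U+\sum_{a=1}^2\int_\Sigma
(\Phi^a\cdot ie_\theta)\,ie_\theta\,dw_a .
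\]
By the It\^o isometry, $\mathsf P$ is an orthogonal projection of $L_1^2$.
Its kernel and range are
\[
\cG=\Bigl\{\sum_{a=1}^2\int_\Sigma\alpha^ae_\theta\,dw_a:\
\alpha^a\text{ real, predictable, square integrable}\Bigr\},
\qquad \cG^\perp=\C+i\cG.
\]
The Burkholder--Davis--Gundy inequalities make $\mathsf P$ a bounded
operator on $L_1^r$ for $1<r<\infty$. This defines the ranges
in~\eqref{eq:kappa}. Bounded variables are dense in $L_1^r$, and
$\mathsf P$ maps them into $\cG^\perp$. Thus $\mathcal P_1$ is the
$L_1^1$-closure of $\cG^\perp$, and
\begin{equation}\label{eq:kappa2}
\kappa_1=\inf_{V\in\cG^\perp}\E|G+V|.
\end{equation}

\subsection{Elementary variables, duality, and positivity}
A \emph{profile} is a finite sum
\[
f(s,\theta)=\sum_{j\in\mathbb Z\text{ odd}}f_j(s)e^{ij\theta}
\]
with bounded measurable coefficients $f_j:[0,1]\to\C$. It is real exactly
when $f_{-j}=\overline{f_j}$ for all $j$. For $0<t<1$ let $\mathcal T_t$ be
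the space of real profiles with coefficients in $C_c^\infty(0,t)$. The
functions $e^{ij\theta}$ with $j$ odd form an orthonormal basis of the
complex space $L^2([0,\pi],d\theta/\pi)$, as do those with $j$ even. In
particular $\mathcal T_t$ is dense in $L^2([0,t]\times[0,\pi];\R)$.

An \emph{elementary variable} is a random vector
\begin{equation}\label{eq:elementary}
\cos\bigl(w_1(f)+b\bigr)\,w_1(ge_\theta),\qquad
f\in\mathcal T_t,\quad g(s,\theta)=\gamma(s)\cos(l\theta+\beta),
\end{equation}
where $0<t<1$, $\gamma\in C_c^\infty((t,1);\R)$, $l\in\{0,2,4,\ldots\}$ and
$b,\beta\in\R$. Note that $ge_\theta$ is a profile. Let $\cE$ be the span
of the elementary variables, and $\overline\cE$ its closure in $L_1^2$. The
first factor in~\eqref{eq:elementary} is $\mathcal F_t$-measurable, so
$\overline\cE\subset\cG$.

\begin{proposition}[Two descriptions of the constant]\label{prop:dual}
\leavevmode
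\begin{enumerate}
\item[(a)] $\kappa_1=\inf_{F\in\cE}\E|G+iF|$.
\item[(b)] Some $F_*\in\overline\cE$ satisfies $|F_*|\le1$ and
$\E[G\cdot F_*]=\kappa_1$.
\item[(c)] $0<\kappa_1\le\sqrt\pi/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:condition}
\E[F\mid w_1]\in\overline\cE\qquad\text{for every }F\in\cG.
\end{equation}
Simple predictable integrands are dense. Hence $\cG$ is the closed span of
the products $\xi\,w_a(ge_\theta)$, where $0<t<1$,
$\xi\in L^2(\mathcal F_t;\R)$, and $g\in L^2(\Sigma;\R)$ vanishes for
$s\le t$. By independence, the norm of this product is the product of the
$L^2$ norms of $\xi$ and $g$. We may therefore restrict $\xi$ and $g$ to
families with dense span. Take $g$ as in~\eqref{eq:elementary}, and
\[
\xi=\cos\bigl(w_1(f)+w_2(\tilde f)+b\bigr),\qquad
f,\tilde f\in\mathcal T_t,\quad b\in\R.
\]
To see that these $\xi$ have dense span, consider a variable orthogonal to
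all of them. By injectivity of the Fourier transform, its conditional mean
given finitely many $w_a(f)$ with $f\in\mathcal T_t$ is zero. Countably
many such $w_a(f)$ generate $\mathcal F_t$, so the variable is zero.

Now condition $\xi\,w_a(ge_\theta)$ on $w_1$. For $a=2$ the result is zero.
For $a=1$ it is $\exp(-\frac12\|\tilde f\|_{L^2(\Sigma)}^2)$ times the
variable~\eqref{eq:elementary}. This proves~\eqref{eq:condition}.

(a) Since $i\cE\subset\cG^\perp$, the infimum is at least $\kappa_1$.
Conversely, let $V=c+iF$ with $c\in\C$ and $F\in\cG$. Changing the sign of
both noises preserves their law and their filtration. It turns $G$ into
$-G$ and $F$ into some $\tilde F\in\cG$. Thus
$\E|G-c-i\tilde F|=\E|G+c+iF|$, and convexity gives
\[
\E\bigl|G+\tfrac i2(F-\tilde F)\bigr|\le\E|G+V|.
\]
Conditioning on $w_1$ fixes $G$ and does not increase the $L^1$ norm. Now
(a) follows from~\eqref{eq:condition} and~\eqref{eq:kappa2}.

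(b) By~\eqref{eq:kappa2}, $\kappa_1$ is the distance in $L_1^1$ from $G$ to
the subspace $\cG^\perp$. The Hahn--Banach theorem gives a random vector
$F$ with $|F|\le1$ that annihilates $\cG^\perp$ and satisfies
$\E[G\cdot F]=\kappa_1$. Then $F\in\cG^{\perp\perp}=\cG$. Take
$F_*=\E[F\mid w_1]$.

(c) The choice $V=0$ gives $\kappa_1\le\E|G|=\sqrt\pi/2$. For positivity,
consider the planar Brownian motion $M_t=w_1(\one_{\{s\le t\}}e_\theta)$.
Let $\tau>0$ be the minimum of $1$ and its exit time from the unit disc.
Then $M_\tau\in\cG$ and $|M_\tau|\le1$. Every $V\in\cG^\perp$ therefore
satisfies $\E|G+V|\ge\E[G\cdot M_\tau]=\E\tau>0$.
\end{proof}

\section{Comparison of empirical fields and Gaussian variables}
\label{sec:comparison}

We now realize each $F\in\cE$ as a limit of gradients built from the
sample. The time $s$ of the scale space will correspond to the distance
$n^{-s/2}$ from the point of observation.

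\begin{proposition}[Empirical potentials]\label{prop:potentials}
Let $F\in\cE$. There are real random functions $u_n\in C_c^\infty(\R^2)$
such that
\begin{align}
\E\int|G_n+i\nabla u_n|&\longrightarrow\E|G+iF|,\label{eq:lim1}\\
\E\int G_n\cdot\nabla u_n&\longrightarrow\E[G\cdot F],\label{eq:lim2}\\
\E\int(|\nabla u_n|-1)_+^2&\longrightarrow\E(|F|-1)_+^2.\label{eq:lim3}
\end{align}
\end{proposition}

\subsection{Log-polar kernels and the one-point limit}
Write $y\ne0$ as $y=e^{-Ls}e_\theta$, with $s\in\R$ and $\theta$ taken
modulo $2\pi$. The annulus $n^{-1/2}\le|y|\le1$ becomes $0\le s\le1$, and
\begin{equation}\label{eq:polar}
dy=L|y|^2\,ds\,d\theta,\qquad
\nabla=\frac{e_\theta}{|y|}\Bigl(-\frac1L\partial_s+i\partial_\theta\Bigr).
\end{equation}
For a profile $f$ define a kernel, which depends on $n$, and a field:
\begin{equation}\label{eq:kernel}
k_f(y)=\frac{\one_{\{0\le s\le1\}}}{\sqrt{2\pi L}\,|y|}
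\sum_{j\text{ odd}}(-1)^{(|j|-1)/2}f_j(s)e^{ij\theta},
\qquad Y_n[f]=k_f*Z_n.
\end{equation}
In particular $k_{e_\theta}=K_n$ and $Y_n[e_\theta]=G_n$. The map
$f\mapsto k_f$ is complex linear and sends real profiles to real kernels.
By~\eqref{eq:polar} it is an isometry:
\[
\|k_f\|_2^2=\sum_j\int_0^1|f_j|^2\,ds=\|f\|_{L^2(\Sigma)}^2.
\]
The signs in~\eqref{eq:kernel} are suggested by the classical Fourier
transform of $e^{ij\theta}/|y|$ \cite[Chapter~IV]{SW}, since the angle
in~\cite{AGGT} is the direction of a frequency. That formula is not used in
the proof.

\begin{lemma}\label{lem:clt}
Let $f^1,\ldots,f^d$ be profiles. Let $\Psi:\C^d\to\R$ be continuous, with
$\Psi(0)=0$ and $|\Psi(z)|\le C(1+|z|^2)$. Then
\[
\E\int\Psi\bigl(Y_n[f^1],\ldots,Y_n[f^d]\bigr)\,dx
\longrightarrow\E\Psi\bigl(w_1(f^1),\ldots,w_1(f^d)\bigr).
\]
\end{lemma}

\begin{proof}
Real and imaginary parts of profiles are profiles, so we may assume that
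all $f^p$ are real. Write $Y_n(x)$ and $Y$ for the vectors on the left and
on the right. Each kernel is supported in $n^{-1/2}\le|y|\le1$ and is
bounded there by $CL^{-1/2}|y|^{-1}$. Hence
\[
\|k_f\|_\infty=o(\sqrt n),\qquad \|k_f\|_1\to0,\qquad
\int_{|y|>\rho}|k_f|^2\to0\quad\text{for each fixed }\rho>0.
\]
Fix $x\notin\partial Q$. The last two limits and the isometry give
\[
\E\bigl[Y_n[f^p](x)\,Y_n[f^q](x)\bigr]
=\int_Qk_{f^p}(x-z)k_{f^q}(x-z)\,dz+o(1)
\longrightarrow\one_Q(x)\langle f^p,f^q\rangle_{L^2(\Sigma)}.
\]
By the first limit, $Y_n(x)$ is a sum of independent centered vectors that
are bounded by a constant tending to zero. The Lindeberg central limit
theorem gives $Y_n(x)\to\one_Q(x)Y$ in law. The second moments also
converge, so the variables $|Y_n(x)|^2$ are uniformly integrable. Therefore
$\E\Psi(Y_n(x))\to\one_Q(x)\E\Psi(Y)$. By~\eqref{eq:second} we have
$\E|\Psi(Y_n(x))|\le C\one_D(x)$, and dominated convergence in $x$
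concludes the proof.
\end{proof}

\subsection{Elementary variables give approximate gradients}
The first factor in~\eqref{eq:elementary} involves only coarser scales than
the second. It therefore acts as a slowly varying amplitude, as in the
two-scale ansatz of homogenization.

\begin{lemma}\label{lem:gradient}
Let $f,g,b$ be as in~\eqref{eq:elementary}. There are real smooth random
functions $u_n$, supported in $D$, such that
\[
\E\bigl\|\nabla u_n-\cos(Y_n[f]+b)\,Y_n[ge_\theta]\bigr\|_2^2
\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Extend $\gamma$ by zero, and choose $t'\in(t,1)$ with $\gamma(s)=0$ for
$s\le t'$. Put $\rho=e^{-Lt}$ and $\rho'=e^{-Lt'}$, so that
$n^{-1/2}<\rho'<\rho<1$. We first find a real $\psi\in C_c^\infty(\R^2)$
with
\begin{equation}\label{eq:psi}
\|\nabla\psi-k_{ge_\theta}\|_2\le C/L,\qquad
|\psi(y)|\le C\sqrt L\,\one_{\{|y|\le\rho'\}}.
\end{equation}
If $l=0$, take
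\[
\psi=-\sqrt{L/(2\pi)}\,\cos\beta\int_0^s\gamma.
\]
This function is constant near $y=0$, and~\eqref{eq:polar} gives
$\nabla\psi=k_{ge_\theta}$ exactly. If $l\ge2$, then
\[
ge_\theta=\tfrac12\gamma(s)
\bigl(e^{i\beta}e^{i(1+l)\theta}+e^{-i\beta}e^{i(1-l)\theta}\bigr).
\]
In~\eqref{eq:kernel} these two modes receive the opposite signs
$(-1)^{l/2}$ and $-(-1)^{l/2}$. Hence
\[
k_{ge_\theta}=\frac{(-1)^{l/2}}{\sqrt{2\pi L}}\,
\gamma(s)\sin(l\theta+\beta)\,\frac{ie_\theta}{|y|},
\qquad\text{and we take}\qquad
\psi=-\frac{(-1)^{l/2}}{l\sqrt{2\pi L}}\,\gamma(s)\cos(l\theta+\beta).
\]
By~\eqref{eq:polar}, the angular part of $\nabla\psi$ equals
$k_{ge_\theta}$. The radial part is supported in $\{0\le s\le1\}$ and is
bounded by $CL^{-3/2}|y|^{-1}$, so its $L^2$ norm is at most $C/L$. This
proves~\eqref{eq:psi}.

The kernel $k_f$ is real and smooth, and
$|\nabla k_f(y)|\le C|y|^{-2}\one_{\{\rho\le|y|\le1\}}$. Define
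\[
u_n=\cos(Y_n[f]+b)\;(\psi*Z_n).
\]
By the product rule,
\[
\bigl|\nabla u_n-\cos(Y_n[f]+b)\,Y_n[ge_\theta]\bigr|
\le\bigl|(\nabla\psi-k_{ge_\theta})*Z_n\bigr|
+|\nabla k_f*Z_n|\,|\psi*Z_n|.
\]
Since $\rho,\rho'\ge n^{-1/2}$, estimate~\eqref{eq:fourth} gives, at every
point $x$,
\[
\bigl(\E|\nabla k_f*Z_n(x)|^4\bigr)^{1/4}\le C/\rho,\qquad
\bigl(\E|\psi*Z_n(x)|^4\bigr)^{1/4}\le C\sqrt L\,\rho'.
\]
By~\eqref{eq:second}, \eqref{eq:psi} and Cauchy--Schwarz, the root mean
square of the error at $x$ is at most
\[
C/L+C\sqrt L\,e^{-L(t'-t)}.
\]
This tends to zero, and the error vanishes outside $D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:potentials}]
Write $F$ as a finite linear combination of elementary variables. Let $F_n$
be the field obtained by replacing $w_1(\,\cdot\,)$ with $Y_n[\,\cdot\,]$
in this expression. Lemma~\ref{lem:clt} gives
\eqref{eq:lim1}--\eqref{eq:lim3} with $F_n$ in place of $\nabla u_n$.
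Lemma~\ref{lem:gradient} and linearity give $u_n$ with
$\E\|\nabla u_n-F_n\|_2^2\to0$. Replacing $F_n$ by $\nabla u_n$ preserves
the three limits, because all fields vanish outside $D$,
$\E\|G_n\|_2^2\le1$, and $z\mapsto(|z|-1)_+$ is $1$-Lipschitz.
\end{proof}

\section{The mean limit and the almost-sure limit}\label{sec:limits}

For the lower bound we need test functions with Lipschitz constant close to
one, whereas~\eqref{eq:lim3} controls the excess gradient only in mean
square. A deterministic inequality closes this gap.

\subsection{Scalar gradient truncation}
\begin{lemma}\label{lem:trunc}
Let $u\in C_c^\infty(\R^2;\R)$ and $0<\varepsilon<1/2$. Let
$J\in L^2(\R^2;\R^2)$ have bounded support. Then, with an absolute
constant $C$,
\[
\int J\cdot\nabla u\le(1+4\varepsilon)\,\cN(J)
+C\varepsilon^{-3}\|J\|_2\,\bigl\|(|\nabla u|-1)_+\bigr\|_2.
\]
\end{lemma}

\begin{proof}
Put $h=(|\nabla u|-1)_+$. Let $h^*(x)$ be the supremum of the means of $h$
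over discs centered at $x$, and let $A=\{h^*\le\varepsilon^3\}$. The
Hardy--Littlewood inequality $\|h^*\|_2\le C\|h\|_2$ gives
$|A^c|^{1/2}\le C\varepsilon^{-3}\|h\|_2$.

Take $x,y\in A$ with $d=|x-y|>0$. Let $B$ be the disc of radius
$\varepsilon d$ about their midpoint. For $z\in B$,
\[
|u(z)-u(x)|\le(\tfrac12+\varepsilon)d+d\int_0^1h(x+\tau(z-x))\,d\tau.
\]
The disc $B$ lies in the disc of radius $d$ about $x$ and fills a fraction
$\varepsilon^2$ of it. So for each $\tau\in(0,1]$, the mean of the
integrand over $z\in B$ is at most $\varepsilon^{-2}h^*(x)\le\varepsilon$.
The mean of $|u-u(x)|$ over $B$ is thus at most
$(\frac12+2\varepsilon)d$. The same holds for $y$, whence
$|u(x)-u(y)|\le(1+4\varepsilon)d$.

Extend $u|_A$ to a $(1+4\varepsilon)$-Lipschitz function $v$ on the plane.
Almost everywhere, $\nabla u=\nabla v$ on $A$ and
$|\nabla u-\nabla v|\le h+4$ on $A^c$. Therefore
$\|\nabla u-\nabla v\|_2\le C\varepsilon^{-3}\|h\|_2$. Since
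$\int J\cdot\nabla v\le(1+4\varepsilon)\cN(J)$, Cauchy--Schwarz finishes
the proof.
\end{proof}

\subsection{The upper and lower bounds for the mean}
\begin{proposition}[Limit of the flux norm]\label{prop:mean}
$\E\cN(G_n)\to\kappa_1$.
\end{proposition}

\begin{proof}
Fix $F\in\cE$ and take $u_n$ from Proposition~\ref{prop:potentials}.

The field $i\nabla u_n=(-\partial_2u_n,\partial_1u_n)$ is smooth, compactly
supported and divergence free. It pairs to zero with the gradient of every
Lipschitz function. Hence
\[
\cN(G_n)=\cN(G_n+i\nabla u_n)\le\int|G_n+i\nabla u_n|.
\]
Apply~\eqref{eq:lim1} and take the infimum over $F$.
Proposition~\ref{prop:dual}(a) gives $\limsup_n\E\cN(G_n)\le\kappa_1$.

Next apply Lemma~\ref{lem:trunc} with $J=G_n$ and $u=u_n$, and take
expectations. Cauchy--Schwarz, the bound $\E\|G_n\|_2^2\le1$, and
\eqref{eq:lim2}--\eqref{eq:lim3} give
\[
\E[G\cdot F]\le(1+4\varepsilon)\liminf_n\E\cN(G_n)
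+C\varepsilon^{-3}\bigl(\E(|F|-1)_+^2\bigr)^{1/2}.
\]
Here $C$ is absolute, so both sides are continuous in $F\in L_1^2$. The
inequality therefore extends to $\overline\cE$. For the vector $F_*$ of
Proposition~\ref{prop:dual}(b), the left side is $\kappa_1$ and the last
term is zero. Let $\varepsilon\downarrow0$.
\end{proof}

\subsection{From the mean to all sample sizes}
Put $S_n=nW_n$, $S_0=0$ and $a_n=\sqrt{n\log n}$.

\begin{proposition}[Almost-sure limit]\label{prop:as}
If $\E S_n/a_n\to c<\infty$, then $S_n/a_n\to c$ almost surely.
\end{proposition}

\begin{proof}
By~\eqref{eq:KR},
\[
S_n=\sup_{u\in\mathcal K}\sum_{m=1}^n\Bigl(u(X_m)-\int u\,d\mu\Bigr).
\]
A fixed countable family of $u$ suffices, since $C(Q)$ is separable. As a
supremum of martingales, $(S_n)$ is a submartingale.

The bounded differences inequality \cite[Theorem~6.2 and its proof]{BLM}
states the following. If a function $\Phi$ of $N$ independent variables
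changes by at most $\delta$ when one variable is changed, then
$\E e^{\lambda(\Phi-\E\Phi)}\le e^{\lambda^2N\delta^2/8}$ for all real
$\lambda$. It applies to $S_N$ with $\delta=\sqrt2$. Take
$\lambda=\pm2t/N$ with $t>0$. Markov's inequality, and Doob's maximal
inequality for the submartingale $e^{|\lambda|S_m}$, give
\begin{equation}\label{eq:tails}
\Pr\bigl(|S_N-\E S_N|\ge t\bigr)\le2e^{-t^2/N},\qquad
\Pr\Bigl(\max_{m\le N}S_m\ge\E S_N+t\Bigr)\le e^{-t^2/N}.
\end{equation}

Fix $1<b<2$. For large $k$ set
\[
n_k=\lceil b^k\rceil,\qquad m_k=n_{k+1}-n_k,\qquad
t_k=\sqrt{2n_{k+1}\log k}.
\]
The triangle inequality gives $|S_{n_k+m}-S_{n_k}|\le S_m^{(k)}$, where
$S^{(k)}$ is the copy of the process $S$ formed from
$X_{n_k+1},X_{n_k+2},\ldots$. By~\eqref{eq:tails}, the bound
\[
\max_{n_k\le n\le n_{k+1}}|S_n-\E S_{n_k}|\le\E S_{m_k}+2t_k
\]
fails with probability at most $3k^{-2}$. By Borel--Cantelli, it holds
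almost surely for all large $k$. Moreover
\[
t_k/a_{n_k}\to0,\qquad a_{m_k}/a_{n_k}\to\sqrt{b-1},\qquad
a_{n_{k+1}}/a_{n_k}\to\sqrt b.
\]
Thus, almost surely,
\[
c\,\frac{1-\sqrt{b-1}}{\sqrt b}\le\liminf_n\frac{S_n}{a_n}
\le\limsup_n\frac{S_n}{a_n}\le c\,\bigl(1+\sqrt{b-1}\bigr).
\]
Let $b$ decrease to $1$ along a sequence.
\end{proof}

\section{Final combination}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $L/(2\pi)=\log n/(4\pi)$, Propositions~\ref{prop:flux}
and~\ref{prop:mean} give
\[
\sqrt{\frac n{\log n}}\,\E W_n
=\frac{\E\cN(G_n)}{2\sqrt\pi}+O\Bigl(\frac1{\sqrt{\log n}}\Bigr)
\longrightarrow\frac{\kappa_1}{2\sqrt\pi}=c_*.
\]
Proposition~\ref{prop:as} gives the almost-sure limit along all integers
for the given sequence $X_1,X_2,\ldots$. By~\eqref{eq:KR}, both limits hold
for $d_{BL}(\mu_n,\mu)$ as well. Finally, Proposition~\ref{prop:dual}(c)
gives $0<c_*\le1/4$.
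\end{proof}

\end{document}
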